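\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\BP}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\A}{{\bf A}}
\newcommand{\rar}{\rightarrow}
\newcommand{\olin}{\overline}
\newcommand{\sms}{\setminus}
\newcommand{\tild}{\widetilde}
\newcommand{\head}[1]{\par\vskip 1pc\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }
\begin{document}
\title{Stein manifolds with branched self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give conditions, in every dimension, under which the proper holomorphic
self-maps of a Stein manifold are unbranched or invertible. They apply to
$(\C^*)^n$ and to semisimple adjoint orbits. We also determine the smooth
affine surfaces, and the diffeomorphism types of Stein surfaces of finite type,
which have a branched proper holomorphic self-map.
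\end{abstract}

\head{\S 1. Introduction.}
\medskip

A proper holomorphic self-map of a Stein manifold is a finite covering, possibly
branched. Our subject is the following problem.

\head{Question.} Which Stein manifolds have a branched proper holomorphic
self-map? On which ones is every proper holomorphic self-map an automorphism?
\vskip 1pc

Rad\'o \cite{Ra} showed that a plane domain bounded by finitely many, and at
least two, Jordan curves has no proper self-maps except automorphisms. Alexander
\cite{Al} proved the same for the ball of dimension at least two. The extensions
of his theorem, surveyed in \cite{PSS}, rely on the geometry of a boundary; for
Reinhardt domains in $\C^2$ see \cite{IK} and \cite{Ko}. Closest to the present
paper are the works of Bedford \cite{Be} and Mok \cite{Mo}, who detect
automorphisms of a Stein $n$-fold by their action on $H_n$, under hyperbolicity
assumptions.

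Without a boundary or hyperbolicity, the results we know of concern algebraic
maps. By Iitaka \cite{I2}, a dominant self-morphism of a smooth variety of
non-negative logarithmic Kodaira dimension is \'etale. Gurjar and Zhang \cite{GZ}
describe the smooth affine surfaces with a non-invertible finite self-morphism,
when that dimension is non-negative or $\pi_1$ is infinite. These results leave
open whether a proper {\it holomorphic} self-map of $(\C^*)^2$ can be branched.
The theorem below assumes no hyperbolicity, boundary regularity or algebraicity.

\head{Theorem.} {\it Let $X$ be a Stein manifold of dimension $n$ with the
homotopy type of a finite complex, and let $f:X\rar X$ be a proper holomorphic
map. Let $X'$ be any finite unbranched covering of $X$, for instance $X$ itself.
\begin{itemize}
\item[(1)] Suppose that there is a homomorphism from $\pi_1(X')$ to a residually
finite group $\Gamma$ for which $H^n(\Gamma,\Z)\rar H^n(X',\Q)$ is non-zero.
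Then $f$ is unbranched.

\item[(2)] Suppose that $X'$ carries either

{\rm (a)} two $n$-cycles with non-zero intersection number, or

{\rm (b)} a square integrable holomorphic $n$-form which is not exact.

Then $f$ is an automorphism.

\item[(3)] Suppose that $n=2$, that $X$ is of finite type (see \S 2) and that $f$
is branched. Then $X$ is diffeomorphic to
$(\C\sms\{k\ \mbox{points}\})\times\C$ for some $k\geq 0$.
\end{itemize}}

Every manifold listed in (3) has the branched self-map $(z,t)\mapsto(z,t^2)$.
Here are the main applications.

\head{Corollary.}
\begin{itemize}
\item[(1)] Every proper holomorphic self-map of $(\C^*)^n$ is a holomorphic
automorphism followed by a monomial isogeny. Proper holomorphic self-maps are
also unbranched on every pseudoconvex Reinhardt domain in $(\C^*)^n$, and on
every smooth affine variety with a morphism to a semi-abelian variety which is
generically finite onto its image.

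\item[(2)] Every proper holomorphic self-map of $X$ is an automorphism in each of
the following cases.

\item[(2a)] $X=G/H$, where $G$ is a connected complex reductive group and $H$ is
a reductive subgroup of the same rank. This includes the semisimple adjoint
orbits and the affine quadrics $\sum z_i^2=1$ of even dimension.

\item[(2b)] $X$ is the Milnor fibre of an isolated hypersurface singularity,
other than an ordinary double point of odd dimension.

\item[(2c)] $X$ is the complement of a smooth hypersurface of degree at least $3$
in $\BP^n$.

\item[(2d)] $X$ is a smooth affine $n$-fold, and the restriction
$H^n(\olin X,\Q)\rar H^n(X,\Q)$ from a smooth projective compactification is
non-zero.

\item[(3)] A smooth affine surface has a branched proper holomorphic self-map if
and only if it is isomorphic, as a variety, to the total space of a line bundle
on a smooth affine curve.
\end{itemize}

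\noindent{\it Remark.}

(1) An unbranched proper self-map of degree $d$ gives $\chi(X)=d\chi(X)$, so it
is an automorphism when $\chi(X)\neq 0$. For $n=1$, either this remark with part
(1) of the Theorem, or part (2b) in the case of an annulus, gives Rad\'o's
theorem.

(2) A finiteness assumption is needed. For large $|c|$, the basin of $\infty$ in
$\BP^1$ of $z\mapsto z^2+c$ is an open Riemann surface with $H^1\neq 0$ and with a
branched proper self-map.

(3) A bounded pseudoconvex domain with smooth boundary is a Stein manifold of
finite type \cite{DF}, whatever the D'Angelo type of its boundary. So part (3) of
the Theorem applies to all such domains in $\C^2$, and $f$ is not required to
extend to the boundary.

(4) Everything rests on Proposition 3.1: a proper self-map of degree $d$ acts on
$H^n$ as $d$ times a unimodular matrix. Its proof is the sheaf version of the
classical argument that corestriction is onto in the top degree
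(\cite{Se}, I.3.3). For earlier work on the topology of finite images of $\C^n$,
see \cite{Gu} and \cite{Ku}. We use two techniques from \cite{GZ}. One is to lift
$f$ to the covering belonging to $f_*\pi_1(X)$, compare Betti numbers and invoke
residual finiteness (\cite{GZ}, Lemma 3.5). The other is to combine the
quasi-Albanese map with Suzuki's formula (\cite{GZ}, 3.2 and 3.3).

\head{\S 2. Preliminaries.}
\medskip

Manifolds and varieties are connected and of positive dimension. From now on a
{\it covering} is unbranched. A Stein manifold is {\it of finite type} if it has a
smooth strictly plurisubharmonic exhaustion function whose critical set is
compact. It then has the homotopy type of a finite complex. Smooth affine
varieties are of finite type, since $|z|^2$ has finitely many critical values on
them.

Let $f:X\rar Y$ be a proper holomorphic map between Stein manifolds of dimension
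$n$. It is finite, open and surjective. If $e_x$ denotes the local degree at $x$,
then $d=\sum_{f(x)=y}e_x$ is independent of $y$ and is the {\it degree} of $f$. If
$d=1$ then $f$ is biholomorphic. We call $f$ {\it branched} if its Jacobian has a
zero. The image of the zero set of the Jacobian is the {\it branch locus}; it is
an analytic subset of dimension less than $n$.

For $A=\Z$ or $\Q$ the {\it trace} is the sheaf homomorphism
$$t:f_*A_X\rar A_Y,\qquad t(s)(y)=\sum_{f(x)=y}e_x\,s(x).$$
As $f$ is finite, $H^i(Y,f_*A_X)=H^i(X,A)$. So we obtain maps
$t:H^i(X,A)\rar H^i(Y,A)$ with $t\circ f^*=d$. In particular $f^*$ is injective on
rational cohomology, and $b_i(Y)\leq b_i(X)$.

Let $Y_1\rar Y$ be the covering belonging to $f_*\pi_1(X)$. The lift $X\rar Y_1$
of $f$ is proper and open, hence onto. Thus the index $m$ of $f_*\pi_1(X)$ in
$\pi_1(Y)$ is finite, and the lift has degree $d/m$. If $m=d$ then $f$ is
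unbranched.

We shall use the following known results.

\head{2.1. Vanishing on Stein manifolds} (\cite{KS}, Theorem 10.3.8). Let
${\cal F}$ be a sheaf of abelian groups on a Stein manifold $Y$, constructible
with respect to a complex analytic stratification. Then $H^i(Y,{\cal F})=0$ for
$i>\dim_{\C}{\rm Supp}\,{\cal F}$.

\head{2.2. Hirshon's theorem} \cite{Hi}. Let $\phi$ be an endomorphism of a
finitely generated residually finite group $G$, with image of finite index. Then
$\phi$ is injective on $\phi^s(G)$ for some $s$.

Consequently $\bigcup_k\ker\phi^k$ is finite, because it meets the finite index
subgroup $\phi^s(G)$ trivially.

\head{2.3. Three-manifolds} (see \cite{AFW}). A closed orientable prime
$3$-manifold is aspherical, or is $S^1\times S^2$, or has finite fundamental
group. By the work of Hempel and Perelman, the fundamental group of every closed
$3$-manifold is residually finite. The only homology spheres with finite
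fundamental group are $S^3$ and the Poincar\'e sphere. The latter bounds no smooth
contractible $4$-manifold, by Rokhlin's theorem.

\head{2.4. Eliashberg's decomposition} (\cite{El}; \cite{CE}, Chapter 16; see
\cite{Co} for the splitting of the contact boundary). Let $W$ be a Stein domain of
complex dimension two, that is, a regular sublevel set $\{\rho\leq c\}$ of a
strictly plurisubharmonic exhaustion function. Then $W$ is diffeomorphic to a
boundary connected sum of Stein domains $W_i$ whose boundaries are the prime
summands of $\partial W$. If $\partial W_i$ is $S^3$ or $S^1\times S^2$, then $W_i$
is diffeomorphic to $B^4$ or $S^1\times B^3$ respectively.

Recall also that $W$ is built from handles of index at most two. So $\partial W$
is connected and $\pi_1(\partial W)\rar\pi_1(W)$ is onto.

\head{2.5. Suzuki's formula} (\cite{Su}, \cite{Za}). Let $\varphi:X\rar B$ be a
morphism from a smooth affine surface onto a smooth curve, with irreducible
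general fibre $F$. Then
$$\chi(X)=\chi(B)\chi(F)+\delta\qquad\mbox{with }\delta\geq 0.$$
If $\delta=0$ and $\varphi$ has no multiple fibre, then $\varphi$ is a topological
fibre bundle. Here a fibre is {\it multiple} if the multiplicities of its
components have a common divisor greater than one.

\head{\S 3. Proof of the Theorem.}
\medskip

We establish the divisibility statement in 3.1 and deduce the Theorem from it in
3.2--3.5. The Corollary is proved in 3.6 and 3.7. For a Stein manifold $X$ of
dimension $n$, let $\Lambda(X)$ be the image of $H^n(X,\Z)$ in $H^n(X,\Q)$.

\head{Proposition 3.1.} {\it Let $X$ and $Y$ be Stein manifolds of dimension $n$,
each with the homotopy type of a finite complex, such that $b_n(X)=b_n(Y)$. Then
every proper holomorphic map $f:X\rar Y$ of degree $d$ satisfies}
$$f^*\Lambda(Y)=d\,\Lambda(X).$$

\pf Let ${\cal K}$, ${\cal I}$ and ${\cal C}$ be the kernel, image and cokernel of
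$t:f_*\Z_X\rar\Z_Y$. The sheaf $f_*\Z_X$ is constructible because $f$ is proper and
holomorphic, so these three sheaves are constructible as well. Outside the branch
locus $t$ is surjective. Hence the support of ${\cal C}$ has dimension less than
$n$, and 2.1 gives
$$H^{n+1}(Y,{\cal K})=0,\qquad H^n(Y,{\cal C})=0.$$
It follows that both maps
$$H^n(X,\Z)=H^n(Y,f_*\Z_X)\rar H^n(Y,{\cal I})\rar H^n(Y,\Z)$$
are onto. Thus $t$ maps $\Lambda(X)$ onto $\Lambda(Y)$. These are free abelian
groups of the same finite rank, so $t$ is an isomorphism between them. From
$t\circ f^*=d$ we get $f^*=d\,t^{-1}$, and the proposition follows.
\vskip 1pc

Now let $X$, $X'$ and $f$ be as in the Theorem, and put $d=\deg f$. Let $\phi$ be
the endomorphism of $G=\pi_1(X)$ induced by $f$ and by the choice of a path from
the base point to its image.

\head{Claim 3.1a.} In parts (1) and (2) we may assume that $X'=X$.

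\pf Let $j$ be the degree of $X'\rar X$, and let $G''$ be the intersection of the
finitely many subgroups of $G$ of index at most $j$. The inverse image under
$\phi$ of such a subgroup again has index at most $j$. So $\phi(G'')\subset G''$,
and $f$ lifts to a self-map $f''$ of the finite covering $X''$ belonging to $G''$.
The map $f''$ is proper of degree $d$, and it is branched exactly when $f$ is.
Finally $X''$ covers $X'$. Pull-back to $X''$ is injective on rational cohomology,
multiplies intersection numbers by a positive integer and preserves square
integrability. So $X''$ inherits each hypothesis from $X'$, and we replace $(X,f)$
by $(X'',f'')$.

\head{3.2.} Assume the hypothesis of (1), with $X'=X$.

Put $m=[G:\phi(G)]$. For $k\geq 1$, let $X_k\rar X$ be the covering belonging to
$\phi^k(G)$, and let $f_k:X\rar X_k$ be the lift of the iterate $f^k$. Since
$[\phi^j(G):\phi^{j+1}(G)]\leq m$ for all $j$, we have
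$$d_k:=\deg f_k\geq (d/m)^k.$$
The finite maps $X\rar X_k\rar X$ show that $b_n(X_k)=b_n(X)$. Therefore
Proposition 3.1 gives
$$f_k^*\Lambda(X_k)=d_k\,\Lambda(X).\eqno(*)$$

\head{Claim 3.2a.} Some non-zero element of $\Lambda(X)$ lies in
$f_k^*\Lambda(X_k)$ for every $k$.

\pf Let $R$ be the intersection of all subgroups of finite index in $G$. Then
$\phi(R)\subset R$. So $\phi$ induces an endomorphism $\olin\phi$, with image of
finite index, of the finitely generated residually finite group $\olin G=G/R$. By
2.2, the normal subgroup $N=\bigcup_k\ker\olin\phi^{\,k}$ is finite. Put
$Q=\olin G/N$.

The homomorphism $G\rar\Gamma$ factors through $\olin G$. Hence there is a class
$a\in H^n(\olin G,\Z)$ with non-zero image in $\Lambda(X)$. In the
Hochschild--Serre spectral sequence
$$H^p(Q,H^q(N,\Z))\Longrightarrow H^{p+q}(\olin G,\Z)$$
the terms with $q>0$ are killed by $|N|$. So $|N|^na$ is the pull-back of a class
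$a'\in H^n(Q,\Z)$, and the image of $a'$ in $\Lambda(X)$ is non-zero.

The map $f_k$ induces a surjection $G\rar\pi_1(X_k)$ with kernel $\ker\phi^k$, and
this kernel has trivial image in $Q$. Thus the classifying map $X\rar K(Q,1)$
factors through $f_k$ up to homotopy. The image of $a'$ therefore lies in
$f_k^*\Lambda(X_k)$, as claimed.
\vskip 1pc

By $(*)$ and the claim, a fixed non-zero vector of the lattice $\Lambda(X)$ is
divisible by every $d_k$. So the $d_k$ are bounded. This forces $m=d$, and $f$ is
unbranched.

\head{3.3.} Assume the hypothesis of (2a), with $X'=X$.

By Proposition 3.1, $u=f^*/d$ is an automorphism of the lattice $\Lambda(X)$. Let
$V$ be the image of $H^n_c(X,\Q)\rar H^n(X,\Q)$, and put $r=\dim V$. By Poincar\'e
duality, $\langle a,b\rangle=\int_Xa\cup b$ is a well-defined non-degenerate
bilinear form on $V$, and $r$ is the rank of the intersection form of $X$. Thus
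$r>0$.

Since $f$ is proper of degree $d$, we have $f^*V\subset V$ and
$\langle f^*a,f^*b\rangle=d\langle a,b\rangle$. Taking determinants gives
$$\det(f^*|V)^2=d^r.$$
On the other hand $uV=V$, so $u$ is an automorphism of the lattice
$V\cap\Lambda(X)$. Hence $\det(f^*|V)=\pm d^r$. We conclude that $d^{2r}=d^r$, so
$d=1$.

\head{3.4.} Assume the hypothesis of (2b), with $X'=X$.

Give the space of square integrable holomorphic $n$-forms the norm
$\|\eta\|^2=|\int_X\eta\wedge\olin\eta|$. Let $E\neq 0$ be its image in
$H^n(X,\C)$. Periods are continuous for this norm, so $E$ has a quotient norm.
From $\|f^*\eta\|^2=d\|\eta\|^2$ we get $f^*E\subset E$ and
$\|f^*e\|^2\leq d\|e\|^2$ for $e\in E$.

For the reverse inequality, let $\eta$ be a square integrable holomorphic form
representing $f^*e$. Its direct image $f_*\eta$ is a $\olin\partial$-closed
current of type $(n,0)$, hence a holomorphic form, and it represents the class
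$f_*f^*e=d\cdot e$. Outside the branch locus $f_*\eta$ is the sum of $\eta$ over
the $d$ sheets. So $\|f_*\eta\|^2\leq d\|\eta\|^2$ by the Cauchy--Schwarz
inequality. This gives $d^2\|e\|^2\leq d\|f^*e\|^2$.

Thus $\|f^*e\|^2=d\|e\|^2$ on $E$, and an eigenvalue $\lambda$ of $f^*/d$ on $E$
satisfies $\lambda\olin\lambda=1/d$. By Proposition 3.1, $\lambda$ is an algebraic
integer. Hence $d=1$, and part (2) is proved.

\head{3.5.} Assume now that $X$ is a surface of finite type and that $f$ is
branched.

Choose a strictly plurisubharmonic exhaustion function $\rho$ with no critical
point in $\{\rho\geq c\}$. Put $W=\{\rho\leq c\}$ and $M=\partial W$. Then $X$ is
diffeomorphic to the interior of $W$. For $a\geq c$ the gradient flow identifies
$U_a=\{\rho>a\}$ with $M\times(a,\infty)$. As $f$ is proper, there are $b>a>c$ with
$$f(U_a)\subset U_c,\qquad f^{-1}(U_b)\subset U_a.$$
The restriction $f:U_a\rar U_c$ determines a map $g:M\rar M$ up to homotopy. Since
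$H^3(X,\Z)=H^4(X,\Z)=0$, there are natural isomorphisms
$H^3(U_a,\Z)\cong H^4(X,U_a;\Z)\cong H^4_c(X,\Z)$, and likewise for $U_c$. So $g$
has degree $d$. Let $\tild M\rar M$ be the covering belonging to $g_*\pi_1(M)$. It
has finite degree $l$, and the lift $\tild g:M\rar\tild M$ has degree $d/l$.

\head{Lemma 3.5A.} {\it No prime summand of $M$ is aspherical.}

\pf Suppose that $P$ is an aspherical summand, and let $q:M\rar P$ be the
collapsing map, which has degree one. We first show that $l=d$; compare \cite{Wa}.
By 2.3 and 2.2 the kernel of $g_*$ is finite. It is therefore killed by $q_*$,
because $\pi_1(P)$ is torsion free. So $q_*$ factors through the surjection
$\tild g_*:\pi_1(M)\rar\pi_1(\tild M)$. As $P$ is aspherical, $q$ factors through
$\tild g$ up to homotopy. Hence $d/l=1$.

Let $p:\tild M\times(c,\infty)\rar U_c$ be the corresponding covering with $d$
sheets. The map $f|U_a$ lifts to it. The lift restricts to a proper open map from
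$f^{-1}(U_b)$ to the connected manifold $p^{-1}(U_b)$, and this restriction must be
onto. So each point of $U_b$ has $d$ distinct preimages under $f$. The zero set of
the Jacobian of $f$ thus lies in the compact set $f^{-1}(\{\rho\leq b\})$. A Stein
surface contains no compact curve, so $f$ is unbranched, contrary to our
assumption.
\vskip 1pc

Write $W$ as a boundary connected sum of Stein domains $W_i$, as in 2.4.

\head{Lemma 3.5B.} {\it If $\pi_1(\partial W_i)$ is finite, then
$\partial W_i=S^3$.}

\pf The group $\pi_1(W_i)$ is a quotient of $\pi_1(\partial W_i)$, so it is finite.
It is also a free factor, hence a quotient, of $\pi_1(X)$. The corresponding
finite covering of $X$ contains the interior of the universal covering
$\tild W_i$ as an open subset. Since $f$ is not an automorphism, part (2a) of the
Theorem shows that the intersection form of $\tild W_i$ is zero.

But $\partial\tild W_i$ is a rational homology sphere, so this form is
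non-degenerate on $H_2(\tild W_i,\Q)$. Hence $b_2(\tild W_i)=0$. Now $\tild W_i$ is
simply connected and has the homotopy type of a $2$-complex, so it is
contractible. From $1=\chi(\tild W_i)=|\pi_1(W_i)|\,\chi(W_i)$ we get
$W_i=\tild W_i$. Thus $\partial W_i$ is a homology sphere with finite fundamental
group which bounds a smooth contractible manifold. By 2.3 it is $S^3$.
\vskip 1pc

By the two lemmas and 2.3, each $\partial W_i$ is $S^3$ or $S^1\times S^2$. By 2.4,
$W$ is a boundary connected sum of $B^4$ and $k\geq 0$ copies of $S^1\times B^3$.
Its interior is diffeomorphic to $(\C\sms\{k\ \mbox{points}\})\times\C$. The
Theorem is now proved.

\head{3.6.} We turn to parts (1) and (2) of the Corollary.

If $n$ classes in $H^1(X,\Z)$ have non-zero product in $H^n(X,\Q)$, then part (1)
of the Theorem applies with $\Gamma=\Z^n$. This holds for a pseudoconvex Reinhardt
domain in $(\C^*)^n$, since its logarithmic image is convex and so it retracts
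onto a real $n$-torus. Every finite covering of $(\C^*)^n$ is equivalent to a
monomial isogeny, which gives the first assertion.

Let $X$ be a smooth affine $n$-fold with a morphism to a semi-abelian variety
which is generically finite onto its image. Then there are $n$ invariant $1$-forms
whose pull-backs to $X$ have non-zero wedge product. This product has logarithmic
poles at infinity, so its cohomology class is non-zero (\cite{De}, 3.2.13). By
multilinearity, some $n$ integral classes of degree one have non-zero product in
$H^n(X,\Q)$. This proves (1).

For (2) we verify hypothesis (2a) of the Theorem in each case.

\medskip\noindent
{\it Case} (2a). The variety $G/H$ is affine and is finitely covered by $G/H^0$.
Choose maximal compact subgroups $L\subset K$ of $H^0\subset G$. Then $K/L$ is a
closed orientable totally real submanifold of $G/H^0$ of half the real dimension.
Its normal bundle is isomorphic to its tangent bundle, so its self-intersection
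number is $\pm\chi(K/L)$. This is non-zero because $K$ and $L$ have the same rank
\cite{HS}.

\medskip\noindent
{\it Case} (2b). If $n$ is even, a vanishing cycle has self-intersection number
$\pm2$. If $n$ is odd, the Milnor number is at least two by assumption. The Dynkin
diagram of an isolated singularity is connected (\cite{AGV}, \S 3), so two
vanishing cycles have non-zero intersection number.

\medskip\noindent
{\it Case} (2c). If the hypersurface is $\{h=0\}$, then $X$ is finitely covered by
$\{h=1\}\subset\C^{n+1}$. This is diffeomorphic to the Milnor fibre of $h$ at the
origin, whose Milnor number is $(\deg h-1)^{n+1}\geq 2$. The previous case
provides the required cycles.

\medskip\noindent
{\it Case} (2d). The image of the restriction map does not depend on $\olin X$
(\cite{De}, 3.2.17). We may therefore take $\olin X$ to be a resolution of a
projective closure of $X$, obtained by blowing up at infinity. Then
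$\olin X\sms X$ supports an ample divisor $D$. Let $T$ be the image of
$H^n_c(X,\Q)$ in $H^n(\olin X,\Q)$. By Poincar\'e duality, $T$ is the orthogonal
complement of the kernel of the restriction map. So $T$ is a non-zero Hodge
substructure. It is killed by cup product with the class of $D$, that is, it is
primitive. By the Hodge--Riemann relations the cup product form is non-degenerate
on $T$. Hence the intersection form of $X$ is non-zero.

\head{3.7.} It remains to prove part (3) of the Corollary.

A line bundle on an affine curve is holomorphically trivial, so it has the
branched self-map $(z,t)\mapsto(z,t^2)$.

Conversely, let $X$ be a smooth affine surface with a branched proper holomorphic
self-map. By the Theorem, $X$ is diffeomorphic to
$(\C\sms\{k\ \mbox{points}\})\times\C$. If $k=0$, then $X$ is contractible and
simply connected at infinity, so $X\cong\A^2$ by Ramanujam's theorem \cite{Rm}.

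Suppose that $k\geq 1$. The quasi-Albanese map of $X$ is a morphism to a
semi-abelian variety which induces an isomorphism on rational $H^1$ \cite{I1}. It
is not constant, as $b_1(X)=k$. Its image is not a surface, for otherwise the
argument of 3.6 would give $b_2(X)\neq 0$. So it factors through a surjective
morphism $\varphi:X\rar B$ to a smooth curve, with irreducible general fibre $F$.
The map $\varphi^*$ on rational $H^1$ is then both injective and surjective. Hence
$b_1(B)=k$ and $\chi(B)=1-k+b_2(B)\leq 0$. By 2.5,
$$1-k=\chi(B)\chi(F)+\delta,\qquad\delta\geq 0.$$
If $F\cong\A^1$, this reads $b_2(B)+\delta=0$. Otherwise $\chi(F)\leq 0$, because
$F$ is affine; then $k=1$ and $\delta=0$, and $B\cong\C^*$. In both cases $B$ is
affine and $\delta=0$.

\head{Claim 3.7a.} The morphism $\varphi$ has no multiple fibre.

\pf Suppose that $e>1$ divides the multiplicities of all components of the fibre
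over $b\in B$. Let $\gamma$ be a small loop around $b$. The map
$$H_1(X\sms\varphi^{-1}(b),\Z)\rar H_1(B\sms\{b\},\Z)\cong\Z^k\oplus\Z\gamma$$
is onto, because $F$ is connected. It sends the meridian of each component of
$\varphi^{-1}(b)$ to a multiple of $e\gamma$. So it induces a surjection from
$H_1(X,\Z)\cong\Z^k$ onto $\Z^k\oplus\Z/e$, which is impossible.
\vskip 1pc

By 2.5, $\varphi$ is a topological fibre bundle. As $\pi_2(B)=0$, the sequence
$$1\rar\pi_1(F)\rar\pi_1(X)\rar\pi_1(B)\rar 1$$
is exact. A surjection between free groups of the same finite rank is injective,
so $F$ is simply connected and $F\cong\A^1$. Every fibre of an $\A^1$-fibration on
a smooth affine surface is, with its reduced structure, a disjoint union of affine
lines \cite{Mi}. Here the fibres are connected and not multiple, so all
scheme-theoretic fibres are isomorphic to $\A^1$. Therefore $\varphi$ is a Zariski
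locally trivial $\A^1$-bundle \cite{KM}, that is, a torsor under a line bundle.
Since $B$ is affine, the torsor is trivial. The Corollary is proved.

\head{Remark 3.8.} In dimension $n\geq 3$ the Theorem gives sufficient conditions
only, and not a classification. The simplest case which it does not decide is
$SL_2(\C)$, or more generally the quadric $\sum z_i^2=1$ of odd dimension
$n\geq 3$. This manifold is simply connected and its intersection form is zero.
Proposition 3.1 shows that a proper holomorphic self-map of degree $d$ acts on
$H^n\cong\Z$ as multiplication by $\pm d$. We do not know whether $d>1$ can occur.

\end{document}
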